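\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\BG}{\overline{B\Gamma}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}

\title{Normal bundles of piecewise linear foliations\\ and the Haefliger--Thurston conjecture}
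\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_n$ be the groupoid of germs of piecewise linear homeomorphisms of $\R^n$, and let $\BG_n$ be the homotopy fiber of the map $B\Gamma_n\to BPL_n$ that classifies the normal microbundle. The piecewise linear form of the Haefliger--Thurston conjecture asserts that $\BG_n$ is $2n$-connected. This is known for $n=1$ and $n=2$. We prove that it is false in general. The reason is that the normal microbundle of every $\Gamma_n$-structure on a compact polyhedron is, topologically, the interior of a closed disc bundle. If $n$ is odd and sufficiently large, then this forces $\pi_{n+4}(\BG_n)$ to contain an element of infinite order. If $n=4$, then the normal microbundle is topologically a vector bundle. In this case, results of Watanabe and of Lin and Xie yield an element of infinite order in $\pi_6(\BG_4)$.
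\end{abstract}

\section{Introduction and summary}\label{sec1}

Let $\Gamma_n$ be the groupoid of germs of piecewise linear (PL) homeomorphisms between open subsets of $\R^n$. Haefliger constructs in \cite{Hae1,Hae2} a space $B\Gamma_n$ that governs the existence of PL foliations of codimension $n$. It classifies, up to homotopy, the following objects.

\begin{definition}\label{structure}
A {\it $\Gamma_n$-structure} on a space $Z$ consists of an open cover $\{U_i\}$, continuous maps $f_i:U_i\to\R^n$, and for each $z\in U_i\cap U_j$ a germ $\gamma_{ij}(z)\in\Gamma_n$ with source $f_j(z)$ and target $f_i(z)$, such that:
\begin{enumerate}
\item $\gamma_{ij}(z)\gamma_{jk}(z)=\gamma_{ik}(z)$ for $z\in U_i\cap U_j\cap U_k$.
\item Locally in $z$, the germs $\gamma_{ij}(z)$ are the germs at $f_j(z)$ of a single PL homeomorphism.
\end{enumerate}
\end{definition}

Every $\Gamma_n$-structure has a normal microbundle. This gives a map $B\Gamma_n\to BPL_n$, whose homotopy fiber we denote by $\BG_n$.

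The analogous fiber has been studied in other categories. For smooth foliations, Bott shows in \cite{Bott} that the normal bundle is subject to a topological restriction. Thurston proves in \cite{Th} that the smooth fiber is $(n+1)$-connected, and the Haefliger--Thurston conjecture predicts that it is $2n$-connected. For topological foliations the fiber is contractible by work of Mather and Thurston \cite{Th}, and Tsuboi proves in \cite{Ts} that the same holds in class $C^1$.

The PL case is examined by Gelfand and Fuks in \cite{GF} and by Greenberg in \cite{Gr1,Gr2}. Greenberg's computation of $\BG_1$ shows that it is $2$-connected, and Nariman proves in \cite{Nar} that $\BG_2$ is $4$-connected. Thus the PL form of the conjecture,
$$\BG_n \text{ is $2n$-connected},$$
holds for $n\le2$. We prove that it fails for infinitely many $n$.

In Section~\ref{sec2} we extend a PL germ to a homeomorphism of a closed disc, which we call its cone. The cone does not vary continuously with the source of the germ, but Lemma~\ref{nearby} shows that the cones at two nearby points agree on a region that reaches the boundary of the disc. In Section~\ref{sec3} we fix, in Setting~\ref{setting}, a triangulation of $Z$ such that the cones of the germs $\gamma_{ij}(z)$ are constant on each open simplex.

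In Section~\ref{sec4} we associate a disc $D_s$ to each simplex $s$. To each face relation $s\le t$ we associate a space $\cA(s,t)$ of homeomorphisms $D_s\to D_t$. Theorem~\ref{category} states that these spaces are contractible and are closed under composition. From this we deduce in Theorem~\ref{disc} that the normal microbundle of a $\Gamma_n$-structure on a compact polyhedron is, topologically, the interior of a closed disc bundle. Browder proves in \cite{Br} that not every $\R^n$-bundle has this property.

In Section~\ref{sec6} we combine Theorem~\ref{disc} with a computation of Farrell and Hsiang. We prove in Theorem~\ref{odd} that for each $m\ge1$ and all sufficiently large odd $n$, the group $\pi_{n+4m}(\BG_n)$ contains an element of infinite order. In particular, $\BG_n$ is not even $(n+4)$-connected.

In Section~\ref{sec7} we take $n=4$. Theorem~\ref{linear} states that the normal microbundle is then topologically a vector bundle, and Theorem~\ref{four} gives an element of infinite order in $\pi_6(\BG_4)$. Theorem~\ref{four} depends on the preprints \cite{LX,Wa}, and no other result does. We do not decide the conjecture for the remaining values of $n$, and our results have no bearing on its smooth form.

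The use of conical germs to analyze $B\Gamma_n$ goes back to Greenberg \cite{Gr2}. The construction of bundles from combinatorial data by means of the Alexander trick appears in work of Levitt \cite{Lev} and Mn\"ev \cite{Mn}. We know of no earlier statement of Theorem~\ref{disc} or Theorem~\ref{odd}, but we have not been able to check them against the most recent work on PL foliations.

Our terminology for microbundles follows Milnor \cite{Mil}. We write $\Top(n)$ for the group of homeomorphisms of $\R^n$, and $\Diff_\partial(D^d)$ for the group of diffeomorphisms of the $d$-disc that fix the boundary pointwise. Spaces of homeomorphisms have the compact-open topology. The {\it rank} of an abelian group $A$ is $\dim_\Q A\otimes\Q$. For simplices, $s\le t$ means that $s$ is a face of $t$, and $\mathring s$ denotes the relative interior of $s$.

\section{The cone of a germ}\label{sec2}

Let $\D=\{(x,x_0)\in S^n\subset\R^n\times\R\mid x_0\ge0\}$. We identify $\R^n$ with the interior of the disc $\D$ by means of $x\mapsto(x,1)/|(x,1)|$.

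\begin{definition}\label{cone}
Let $\gamma\in\Gamma_n$ be a germ with source $x$. The {\it cone} of $\gamma$ is the map $\widehat\gamma:\R^n\to\R^n$ given by
$$\widehat\gamma(x+y)=\gamma(x)+\lambda^{-1}\bigl(\gamma(x+\lambda y)-\gamma(x)\bigr),$$
where $\lambda>0$ is sufficiently small. Since $\gamma$ is PL, the right side does not depend on $\lambda$.
\end{definition}

\begin{remark}\label{cone facts}
The following properties are immediate from the definition.
\begin{enumerate}
\item The germ of $\widehat\gamma$ at $x$ is $\gamma$, and $\widehat\gamma$ intertwines the dilations centered at $x$ with those centered at $\gamma(x)$.
\item The cone of a composite is the composite of the cones. Hence $\widehat\gamma$ is a homeomorphism.
\item The map $\widehat\gamma$ is composed of two translations and a positively homogeneous homeomorphism. Each of these extends to a homeomorphism of $\D$, and hence so does $\widehat\gamma$. We use the same symbol for the extension.
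\end{enumerate}
\end{remark}

\begin{definition}\label{adapted}
Let $\cH$ be a finite set of affine hyperplanes of $\R^n$. For $x\in\R^n$, let $\cH_x$ consist of the members of $\cH$ that contain $x$.
\begin{enumerate}
\item A {\it chamber at $x$} is the closure of a component of $\R^n\setminus\bigcup\cH_x$.
\item A germ $\gamma$ with source $x$ is {\it adapted} to $\cH$ if $\widehat\gamma$ is affine on each chamber at $x$.
\item For $y\in\R^n$, let $Q(x,y)$ be the intersection of the closed half-spaces that contain $y$ and are bounded by a member of $\cH_x\setminus\cH_y$. If there are none, then $Q(x,y)=\R^n$.
\end{enumerate}
\end{definition}

Thus $Q(x,y)$ is a closed convex cone with apex $x$ that has $y$ in its interior. Every germ is adapted to some $\cH$, and it remains adapted when $\cH$ is enlarged.

\begin{lemma}\label{nearby}
Let $\gamma$ be a PL homeomorphism defined near $x$, and let $\gamma_y$ denote its germ at $y$. Assume that $\gamma_x$ is adapted to $\cH$. Then for all $y$ sufficiently close to $x$:
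\begin{enumerate}
\item $\gamma_y$ is adapted to $\cH$.
\item $\widehat{\gamma_y}$ and $\widehat{\gamma_x}$ agree on $Q(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$ close to $x$ we have $\cH_y\subseteq\cH_x$, and $\gamma$ agrees with $\widehat{\gamma_x}$ near $y$. Let $R'$ be a chamber at $y$. Then $R=R'\cap Q(x,y)$ is a chamber at $x$, and $R$ coincides with $R'$ near $y$. Let $L$ be the affine map that agrees with $\widehat{\gamma_x}$ on $R$. Then $\gamma$ agrees with $L$ on a neighborhood of $y$ in $R'$, so $\widehat{\gamma_y}$ agrees with $L$ on all of $R'$. This proves item~1. The sets $R$ cover $Q(x,y)$, so item~2 follows.
\end{proof}

We also need the following form of the Alexander trick. The set $C$ is not assumed to be convex.

\begin{lemma}\label{alexander}
Let $C\subseteq\R^n$ be a closed set that is invariant under the dilations centered at a point $a$. Assume that there exists $b\in\Int C$ such that $C+\lambda(b-a)\subseteq C$ for all $\lambda\ge0$. Then the group $G$ of homeomorphisms of $\D$ that fix $C$ pointwise is contractible.
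\end{lemma}

\begin{proof}
After a translation we may assume that $a=0$. If $b=0$, then $C=\R^n$ and $G$ is trivial. Assume that $b\ne0$, and let $p=(b/|b|,0)\in\partial\D$. Every element of $G$ fixes the closure
$$\overline C=\{(x,x_0)\in\D\mid x\in C\}.$$
Since $b\in\Int C$, this set is a neighborhood of $p$ in $\D$. Since $C+\lambda b\subseteq C$, it contains the shorter great circle arc joining $p$ to any of its points other than $-p$.

Stereographic projection from $-p$ identifies $\D\setminus\{-p\}$ with a closed half-space that has $p$ as its origin. In these coordinates $\overline C\setminus\{-p\}$ is a star-shaped neighborhood of the origin. For $0<r\le1$, let $\delta_r$ be the homeomorphism of $\D$ that fixes $-p$ and is multiplication by $1/r$ on the half-space. Then $\delta_r(\overline C)\supseteq\overline C$, and the diameter of $\D\setminus\delta_r(\overline C)$ tends to $0$ with $r$.

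For $h\in G$, let $h_r=\delta_rh\delta_r^{-1}$. This map fixes $\delta_r(\overline C)$ pointwise and hence preserves its complement. Therefore $h_r\in G$, and $h_r$ tends to the identity as $r\to0$, uniformly in $h$. With $h_0$ the identity, $(h,r)\mapsto h_r$ is a contraction of $G$.
\end{proof}

\section{Piecewise linear Haefliger structures}\label{sec3}

This section records the standard reductions and fixes the data that we use in Sections~\ref{sec4} and~\ref{sec5}.

\begin{discussion}\label{normal}
Let $Z$ be a compact polyhedron with a $\Gamma_n$-structure. We may take the cover to be finite. The total space $E$ of the {\it normal microbundle} is obtained by gluing small open neighborhoods of the graphs of the $f_i$ in $U_i\times\R^n$, by means of maps $(z,x)\mapsto(z,\gamma(x))$, where $\gamma$ locally represents $\gamma_{ij}$. The graphs combine to form the zero section. Homotopic structures have isomorphic normal microbundles; see \cite{Hae1,Hae2}.

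The gluing maps are PL, so $E$ is a polyhedron and $E\to Z$ is locally a PL projection. The second coordinates in the charts define a $\Gamma_n$-structure on $E$, and its pullback along the zero section is the given structure. By applying relative simplicial approximation to the second coordinate in one chart after another, we may deform the zero section into a PL section. Hence every $\Gamma_n$-structure on $Z$ is homotopic to one in which the maps $f_i$ are PL.
\end{discussion}

\begin{setting}\label{setting}
We fix the following data.
\begin{enumerate}
\item $Z$ is a compact polyhedron with a $\Gamma_n$-structure $(U_i,f_i,\gamma_{ij})$, where the cover is finite and the maps $f_i$ are PL.

\item $Z_i\subseteq Z_i^+\subseteq U_i$ are compact subpolyhedra such that the $Z_i$ cover $Z$ and $Z_i^+$ is a neighborhood of $Z_i$.

\item $\cH$ is a finite set of hyperplanes such that $\gamma_{ij}(z)$ is adapted to $\cH$ for all $i,j$ and all $z\in Z_i^+\cap Z_j^+$. Such a set exists by Lemma~\ref{nearby}(1) and compactness.

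\item $Z$ is triangulated so that $Z_i$, $Z_i^+$ and $Z_i^+\cap f_i^{-1}(H)$ are subcomplexes for all $i$ and all $H\in\cH$. After subdividing, we assume that every simplex that meets $Z_i$ is contained in $Z_i^+$.

\item For a simplex $s$, we set $I(s)=\{i\mid s\subseteq Z_i\}$ and $J(s)=\{i\mid s\subseteq Z_i^+\}$.
\end{enumerate}
\end{setting}

Items 2 and 4 imply that
\begin{equation}\label{indices}
\emptyset\ne I(t)\subseteq I(s)\subseteq J(t)\subseteq J(s)\qquad\text{whenever }s\le t.
\end{equation}

Let $i\in J(t)$ and $H\in\cH$. By item~4, either $f_i(t)\subseteq H$, or $f_i(\mathring t)$ lies in one of the two open half-spaces bounded by $H$. Consequently, for $s\le t$, the cone
$$Q_i(s,t)=Q\bigl(f_i(z),f_i(z')\bigr),\qquad z\in\mathring s,\quad z'\in\mathring t,$$
does not depend on the choice of $z$ and $z'$.

\begin{proposition}\label{constant}
Assume Setting~\ref{setting}.
\begin{enumerate}
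\item If $s\le t\le u$ and $i\in J(u)$, then $Q_i(s,u)=Q_i(s,t)\cap Q_i(t,u)$.
\item If $i,j\in J(s)$, then the cone of $\gamma_{ij}(z)$ is the same for all $z\in\mathring s$. Denoting it by $g^s_{ij}$, we have $g^s_{ij}g^s_{jk}=g^s_{ik}$ for $i,j,k\in J(s)$.
\item If $s\le t$ and $i,j\in J(t)$, then $g^s_{ij}$ and $g^t_{ij}$ agree on $Q_j(s,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A hyperplane that contains $f_i(u)$ contains $f_i(t)$, and one that contains $f_i(t)$ contains $f_i(s)$. If $H\in\cH$ does not contain $f_i(t)$, then $f_i(\mathring t)$ and $f_i(\mathring u)$ lie on the same side of $H$, since $\mathring t$ is in the closure of $\mathring u$. Hence the half-spaces that define $Q_i(s,u)$ are those that define $Q_i(s,t)$ together with those that define $Q_i(t,u)$. This proves item~1.

For item~2, we have $Q_j(s,s)=\R^n$. By Definition~\ref{structure}(2) and Lemma~\ref{nearby}(2), the cone of $\gamma_{ij}(z)$ is therefore locally constant on the connected set $\mathring s$. The cocycle identity follows from Remark~\ref{cone facts}(2).

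For item~3, fix $z\in\mathring s$, and apply Lemma~\ref{nearby}(2) with $x=f_j(z)$ and $y=f_j(z')$, where $z'\in\mathring t$ is sufficiently close to $z$.
\end{proof}

\section{Discs associated to the simplices}\label{sec4}

The maps $g^s_{ij}$ define a disc bundle over each open simplex. In this section we compare the discs that belong to a simplex and to one of its faces.

\begin{notation}\label{discs}
Assume Setting~\ref{setting}. For a simplex $s$, let $D_s$ be the disc obtained by identifying copies of $\D$, one for each $i\in J(s)$, by means of the maps $g^s_{ij}$. Thus we have homeomorphisms
$$\phi^s_i:D_s\to\D\qquad\text{with}\qquad\phi^s_i=g^s_{ij}\phi^s_j\quad\text{for }i,j\in J(s).$$
For $s\le t$, let
$$C(s,t)=\{x\in\Int D_s\mid\phi^s_i(x)\in Q_i(s,t)\text{ for all }i\in I(s)\}.$$
By Equation~\ref{indices}, the objects $Q_i(s,t)$, $\phi_i^s$ and $\phi_i^t$ are defined for each $i\in I(s)$.
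\end{notation}

\begin{lemma}\label{independent}
Assume Setting~\ref{setting}, and let $s\le t$. The restriction of $(\phi^t_i)^{-1}\phi^s_i$ to $C(s,t)$ is the same for all $i\in I(s)$.
\end{lemma}

\begin{proof}
Let $i,j\in I(s)$ and $x\in C(s,t)$. Since $\phi^s_j(x)\in Q_j(s,t)$, Proposition~\ref{constant}(3) gives
$$\phi^s_i(x)=g^s_{ij}\phi^s_j(x)=g^t_{ij}\phi^s_j(x)=\phi^t_i(\phi^t_j)^{-1}\phi^s_j(x).$$
The assertion follows on applying $(\phi_i^t)^{-1}$.
\end{proof}

\begin{definition}\label{admissible}
For $s\le t$, let $\cA(s,t)$ be the space of homeomorphisms $h:D_s\to D_t$ such that $\phi^t_ih=\phi^s_i$ on $C(s,t)$ for some $i\in I(s)$. By Lemma~\ref{independent}, this equation then holds for every $i\in I(s)$.
\end{definition}

\begin{theorem}\label{category}
Assume Setting~\ref{setting}, and let $s\le t\le u$.
\begin{enumerate}
\item $C(s,u)\subseteq C(s,t)$.
\item If $h\in\cA(s,t)$ and $h'\in\cA(t,u)$, then $h'h\in\cA(s,u)$.
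\item $\cA(s,t)$ is nonempty and contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 follows from Proposition~\ref{constant}(1).

To see item~2, let $x\in C(s,u)$. Then $x\in C(s,t)$ by item~1. For each $i\in I(t)$ we have $i\in I(s)$, so
$$\phi^t_i(hx)=\phi^s_i(x)\in Q_i(s,u)\subseteq Q_i(t,u).$$
Hence $hx\in C(t,u)$. It follows that $\phi^u_i(h'hx)=\phi^t_i(hx)=\phi^s_i(x)$ for $i\in I(t)$. Since $I(t)$ is a nonempty subset of $I(s)$, we conclude that $h'h\in\cA(s,u)$.

To see item~3, fix $j\in I(s)$, and write $Q_i$ for $Q_i(s,t)$. The map $h\mapsto\phi^t_jh(\phi^s_j)^{-1}$ identifies $\cA(s,t)$ with the group of homeomorphisms of $\D$ that fix pointwise the closed subset
$$C=\phi^s_j\bigl(C(s,t)\bigr)=\bigcap_{i\in I(s)}(g^s_{ij})^{-1}(Q_i)$$
of $\R^n$. The term $i=j$ shows that $C\subseteq Q_j$. We verify the hypotheses of Lemma~\ref{alexander}.

Choose $z\in\mathring s$ and $z'\in\mathring t$, and let $a_i=f_i(z)$ and $b_i=f_i(z')$ for $i\in I(s)$. Then $Q_i$ is a convex cone with apex $a_i$, and $b_i\in\Int Q_i$. We have $g^s_{ij}(a_j)=a_i$ and $g^t_{ij}(b_j)=b_i$. The maps $g^s_{ij}$ and $g^t_{ij}$ agree on $Q_j$, which contains $a_j$ and $b_j$. Hence each of them takes $a_j$ to $a_i$ and $b_j$ to $b_i$. It follows that $b_j\in\Int C$. By Remark~\ref{cone facts}(1), $C$ is invariant under the dilations centered at $a_j$.

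Every member of $\cH$ that contains $b_j$ contains $f_j(t)$, and hence contains $a_j$. Thus each chamber at $b_j$ contains $a_j$ and $b_j$, and is invariant under translation by multiples of $b_j-a_j$. Since $g^t_{ij}$ is affine on each of these chambers,
$$g^t_{ij}\bigl(x+\lambda(b_j-a_j)\bigr)=g^t_{ij}(x)+\lambda(b_i-a_i)\qquad\text{for all }x\in\R^n,\ \lambda\in\R.$$
Now let $x\in C$ and $\lambda\ge0$. Both $x$ and $x+\lambda(b_j-a_j)$ lie in $Q_j$, where $g^t_{ij}$ agrees with $g^s_{ij}$. Therefore, for each $i\in I(s)$,
$$g^s_{ij}\bigl(x+\lambda(b_j-a_j)\bigr)=g^s_{ij}(x)+\lambda(b_i-a_i)\in Q_i.$$
This shows that $C+\lambda(b_j-a_j)\subseteq C$, and item~3 follows from Lemma~\ref{alexander}.
\end{proof}

\section{The disc bundle of a Haefliger structure}\label{sec5}

Assume Setting~\ref{setting}. For a simplex $s$, let $\beta_s:Z\to[0,1]$ be the barycentric coordinate, in the first barycentric subdivision of $Z$, that belongs to the barycenter of $s$. Let
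$$B_s=\{z\in Z\mid\beta_s(z)\ge1/(\dim Z+2)\}.$$
The $B_s$ are compact subpolyhedra. At most $\dim Z+1$ of the coordinates are nonzero at any point, so the interiors of the $B_s$ cover $Z$. If $z\in\mathring u$, then the simplices $s$ with $z\in B_s$ form a chain of faces of $u$.

\begin{lemma}\label{cocycle}
Assume Setting~\ref{setting}. There exist continuous maps $h_{ts}:B_s\cap B_t\to\cA(s,t)$, for $s<t$, such that
$$h_{ts}(z)=h_{tr}(z)h_{rs}(z)\qquad\text{whenever }s<r<t\text{ and }z\in B_s\cap B_r\cap B_t.$$
\end{lemma}

\begin{proof}
We use induction on $\dim t-\dim s$. Let $P$ be the union of the sets $B_s\cap B_r\cap B_t$ with $s<r<t$. The displayed equation prescribes $h_{ts}$ on each of these sets, and the prescribed values lie in $\cA(s,t)$ by Theorem~\ref{category}(2). If a point belongs to the sets for two distinct simplices $r$ and $r'$, then we may assume that $r<r'$. At that point the induction hypothesis gives
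$$h_{tr}h_{rs}=h_{tr'}h_{r'r}h_{rs}=h_{tr'}h_{r's}.$$
We thus obtain a continuous map $P\to\cA(s,t)$. Since $P$ is a possibly empty subpolyhedron of $B_s\cap B_t$, this map extends over $B_s\cap B_t$ by Theorem~\ref{category}(3).
\end{proof}

Kister proves in \cite{Kis} that a topological microbundle over a polyhedron contains an $\R^n$-bundle, and that this bundle is unique up to isomorphism. We apply this to the normal microbundle, and call the result the {\it normal $\R^n$-bundle}.

\begin{theorem}\label{disc}
Let $Z$ be a compact polyhedron. The normal $\R^n$-bundle of every $\Gamma_n$-structure on $Z$ is isomorphic to the fiberwise interior of a locally trivial bundle with fiber $\D$.
\end{theorem}

\begin{proof}
By Discussion~\ref{normal}, we may assume Setting~\ref{setting}. The maps $h_{ts}$ of Lemma~\ref{cocycle}, together with their inverses, form a cocycle on the open cover $\{\Int B_s\}$. Let $D\to Z$ be the disc bundle obtained by gluing the products $\Int B_s\times D_s$ by means of this cocycle.

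For $i\in I(s)$ we have $B_s\subseteq Z_i^+$ by Equation~\ref{indices}. Over $\Int B_s$, use the $i$-th chart of the normal microbundle $E$ to define
$$e_{s,i}(z,x)=\bigl(z,(\phi^s_i)^{-1}(x)\bigr).$$
This is a fiber-preserving open embedding into the fiberwise interior of $D$. We show that these embeddings agree near each point of the zero section. Let $z\in\Int B_s$, and let $u\ge s$ be the simplex with $z\in\mathring u$.

First let $i,j\in I(s)$. The germ $\gamma_{ij}(z)$ is the germ of $g^u_{ij}$ at $f_j(z)$. By Proposition~\ref{constant}(3), $g^u_{ij}$ agrees with $g^s_{ij}$ on $Q_j(s,u)$, which is a neighborhood of $f_j(z)$. Hence near $(z,f_j(z))$ the change of charts of $E$ is $(z',x)\mapsto(z',g^s_{ij}(x))$. Since $\phi_i^s=g^s_{ij}\phi_j^s$, the maps $e_{s,i}$ and $e_{s,j}$ agree near this point.

In particular, the point $x_z=(\phi^s_i)^{-1}f_i(z)$ of $D_s$ does not depend on $i\in I(s)$. Since $f_i(z)\in\Int Q_i(s,u)$ for each $i\in I(s)$, we have $x_z\in\Int C(s,u)$.

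Next assume that also $z\in\Int B_t$, where $s<t$. Then $t\le u$, so $x_z\in\Int C(s,t)$ by Theorem~\ref{category}(1). Let $i\in I(t)$. For every $z'\in B_s\cap B_t$, Definition~\ref{admissible} gives
$$h_{ts}(z')(\phi^s_i)^{-1}=(\phi^t_i)^{-1}\qquad\text{on }\phi^s_i\bigl(C(s,t)\bigr).$$
This set is a neighborhood of $f_i(z)$, and it does not depend on $z'$. Hence $e_{s,i}$ and $e_{t,i}$ agree near $(z,f_i(z))$.

Since $Z$ is compact, the maps $e_{s,i}$ therefore combine, on a sufficiently small neighborhood of the zero section, to a fiber-preserving open embedding into the fiberwise interior of $D$. Thus the normal microbundle is isomorphic to the microbundle of this interior along a section. The theorem now follows from the uniqueness statement in \cite{Kis}.
\end{proof}

Restriction to the interior defines a homomorphism $\Homeo(\D)\to\Top(n)$. We let $\Lambda_k(n)$ denote the image of $\pi_k\Homeo(\D)$ in $\pi_k\Top(n)$.

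\begin{corollary}\label{criterion}
Let $k\ge1$, and let $\alpha\in\pi_k(PL_n)=\pi_{k+1}(BPL_n)$. Assume that no nonzero multiple of the image of $\alpha$ in $\pi_k\Top(n)$ belongs to $\Lambda_k(n)$. Then:
\begin{enumerate}
\item No nonzero multiple of $\alpha$ classifies the normal microbundle of a $\Gamma_n$-structure on $S^{k+1}$.
\item The image of $\alpha$ in $\pi_k(\BG_n)$ has infinite order.
\end{enumerate}
\end{corollary}

\begin{proof}
An $\R^n$-bundle over $S^{k+1}$ determines an element of $\pi_k\Top(n)$ up to the action of $\pi_0\Top(n)$. By the stable homeomorphism theorem, $\pi_0\Top(n)$ is generated by a reflection. A reflection extends to $\D$, so this action preserves $\Lambda_k(n)$. Item~1 thus follows from Theorem~\ref{disc}. Item~2 follows from item~1 and the exact sequence
$\pi_{k+1}(B\Gamma_n)\to\pi_{k+1}(BPL_n)\to\pi_k(\BG_n)$.
\end{proof}

\section{Haefliger structures of odd codimension}\label{sec6}

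To apply Corollary~\ref{criterion} to the conjecture, we need an element $\alpha$ of degree $k\le2n$. The following classical results provide one.

\begin{fact}\label{classical}
Let $d\ge5$.
\begin{enumerate}
\item (Morlet; see \cite{BL} and \cite[Essay V]{KS}.) For $j\ge0$,
$$\pi_j\Diff_\partial(D^d)\cong\pi_{j+d+1}\bigl(\Top(d)/O(d)\bigr).$$

\item (Kirby and Siebenmann \cite[Essay V]{KS}.) The space $\Top(d)/PL_d$ is a $K(\mathbb Z/2,3)$. Hence $\pi_k(PL_d)\to\pi_k\Top(d)$ is an isomorphism for $k\ge4$.

\item (Farrell and Hsiang \cite{FH}, with the stability theorem of Igusa \cite{Ig}.) Fix $j\ge0$, and let $d$ be sufficiently large. Then $\pi_j\Diff_\partial(D^d)$ has rank $1$ if $d$ is odd and $j\equiv3\pmod4$, and has rank $0$ otherwise.
\end{enumerate}
\end{fact}

\begin{lemma}\label{ranks}
Fix $m\ge1$. Let $n$ be odd and sufficiently large, and let $k=n+4m$. Then $\pi_k\Top(n)/\Lambda_k(n)$ has positive rank.
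\end{lemma}

\begin{proof}
For a topological group $X$, let $\rho(X)$ be the rank of $\pi_k(X)$. By the Alexander trick, $\Homeo(\D)$ is homotopy equivalent to $\Homeo(S^{n-1})$. Evaluation at a point gives fiber bundles
$$\Top(n-1)\to\Homeo(S^{n-1})\to S^{n-1},\qquad O(n-1)\to O(n)\to S^{n-1}.$$
The group $\pi_j(S^{n-1})$ is finite unless $j=n-1$ or $j=2n-3$. For large $n$ it is therefore finite for $j=k$ and $j=k+1$. Hence
$$\rho(\Homeo(\D))=\rho(\Top(n-1))\qquad\text{and}\qquad\rho(O(n-1))=\rho(O(n)).$$
By Fact~\ref{classical}, the group $\pi_k(\Top(n-1)/O(n-1))\cong\pi_{4m}\Diff_\partial(D^{n-1})$ has rank $0$. Thus $\rho(\Top(n-1))\le\rho(O(n-1))$, and we obtain
\begin{equation}\label{upper}
\rho(\Homeo(\D))\le\rho(O(n)).
\end{equation}

Let $F=\Top(n)/O(n)$, and consider the exact sequence
$$\pi_{k+1}(F)\to\pi_kO(n)\to\pi_k\Top(n)\to\pi_k(F)\to\pi_{k-1}O(n).$$
By Fact~\ref{classical}, $\pi_{k+1}(F)\cong\pi_{4m}\Diff_\partial(D^n)$ has rank $0$, and $\pi_k(F)\cong\pi_{4m-1}\Diff_\partial(D^n)$ has rank $1$. Since $k-1$ is even, $\pi_{k-1}O(n)$ is finite. Therefore
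\begin{equation}\label{lower}
\rho(\Top(n))=\rho(O(n))+1.
\end{equation}
Since $\rho(O(n))$ is finite, Equations~\ref{upper} and~\ref{lower} prove the lemma.
\end{proof}

\begin{theorem}\label{odd}
Fix $m\ge1$. For every sufficiently large odd integer $n$, the following hold.
\begin{enumerate}
\item There exists a PL microbundle of rank $n$ over $S^{n+4m+1}$ that is not the normal microbundle of any $\Gamma_n$-structure.
\item The group $\pi_{n+4m}(\BG_n)$ contains an element of infinite order.
\end{enumerate}
In particular, for all sufficiently large odd $n$, the space $\BG_n$ is not $(n+4)$-connected, and the PL form of the Haefliger--Thurston conjecture fails in codimension $n$.
\end{theorem}

\begin{proof}
Let $k=n+4m$. By Lemma~\ref{ranks}, there exists an element of $\pi_k\Top(n)$ that has no nonzero multiple in $\Lambda_k(n)$. By Fact~\ref{classical}(2), it is the image of an element $\alpha\in\pi_k(PL_n)$. Items~1 and~2 follow from Corollary~\ref{criterion}. For the last assertion, take $m=1$ and observe that $n+4\le2n$.
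\end{proof}

\begin{remark}
The microbundle in Theorem~\ref{odd}(1), regarded as a topological microbundle, is the normal microbundle of a topological Haefliger structure \cite{Th}. Thus the obstruction comes entirely from the requirement that the germs $\gamma_{ij}(z)$ be PL.
\end{remark}

\section{Haefliger structures of codimension four}\label{sec7}

Hatcher proves in \cite{Hat} that the inclusion $O(4)\to\Homeo(S^3)$ is a weak homotopy equivalence. In codimension $4$, Theorem~\ref{disc} therefore takes a stronger form.

\begin{theorem}\label{linear}
Let $Z$ be a compact polyhedron with a $\Gamma_4$-structure.
\begin{enumerate}
\item The normal $\R^4$-bundle is topologically isomorphic to a vector bundle.
\item If this bundle is oriented, then its rational Pontryagin classes and Euler class satisfy $p_2=e^2$ and $p_i=0$ for $i\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{Hat} and the Alexander trick, $O(4)\to\Homeo(\D)$ is a weak homotopy equivalence. Hence the structure group of the disc bundle in Theorem~\ref{disc} reduces to $O(4)$, and item~1 follows. The relations in item~2 hold for every oriented vector bundle of rank $4$.
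\end{proof}

Galatius and Randal-Williams prove in \cite{GRW} that the relations in Theorem~\ref{linear}(2) do not hold for general $\R^4$-bundles. To treat the conjecture we use the following result.

\begin{fact}\label{watanabe}
The homomorphism $\pi_1\Diff_\partial(D^4)\to\pi_6(\Top(4)/O(4))$ of smoothing theory factors through $\pi_6(PL_4/O(4))$; see \cite{BL}. Watanabe constructs in \cite{Wa} an element of $\pi_1\Diff_\partial(D^4)$ of infinite order. Lin and Xie prove in \cite{LX} that the configuration space integral that detects this element depends only on its image in $\pi_6(\Top(4)/O(4))$. Consequently, some element of $\pi_6(PL_4/O(4))$ has an image of infinite order in $\pi_6(\Top(4)/O(4))$.
\end{fact}

\begin{theorem}\label{four}
The group $\pi_6(\BG_4)$ contains an element of infinite order. Thus the PL form of the Haefliger--Thurston conjecture fails in codimension $4$.
\end{theorem}

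\begin{proof}
The group $\pi_5O(4)$ is finite. Hence a nonzero multiple of the element of $\pi_6(PL_4/O(4))$ in Fact~\ref{watanabe} lifts to an element $\alpha\in\pi_6(PL_4)$. The image of $\alpha$ in $\pi_6\Top(4)$ has infinite order. On the other hand, $\Lambda_6(4)$ is a homomorphic image of $\pi_6\Homeo(\D)\cong\pi_6O(4)$, which is finite. The theorem follows from Corollary~\ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bott} R.~Bott, On a topological obstruction to integrability, Proc. Sympos. Pure Math. 16 (1970), 127--131.

\bibitem{Br} W.~Browder, Open and closed disc bundles, Ann. of Math. 83 (1966), 218--230.

\bibitem{BL} D.~Burghelea and R.~Lashof, The homotopy type of the space of diffeomorphisms. I, Trans. Amer. Math. Soc. 196 (1974), 1--36.

\bibitem{FH} F.~T.~Farrell and W.-C.~Hsiang, On the rational homotopy groups of the diffeomorphism groups of discs, spheres and aspherical manifolds, Proc. Sympos. Pure Math. 32, Part 1 (1978), 325--337.

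\bibitem{GRW} S.~Galatius and O.~Randal-Williams, Algebraic independence of topological Pontryagin classes, J. Reine Angew. Math. 802 (2023), 287--305.

\bibitem{GF} I.~M.~Gelfand and D.~B.~Fuks, PL foliations, Funct. Anal. Appl. 7 (1973), 278--284.

\bibitem{Gr1} P.~Greenberg, Classifying spaces for foliations with isolated singularities, Trans. Amer. Math. Soc. 304 (1987), 417--429.

\bibitem{Gr2} P.~Greenberg, Generators and relations in the classifying space for pl foliations, Topology Appl. 48 (1992), 185--205.

\bibitem{Hae1} A.~Haefliger, Feuilletages sur les vari\'et\'es ouvertes, Topology 9 (1970), 183--194.

\bibitem{Hae2} A.~Haefliger, Homotopy and integrability, Manifolds -- Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971, 133--163.

\bibitem{Hat} A.~Hatcher, A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$, Ann. of Math. 117 (1983), 553--607.

\bibitem{Ig} K.~Igusa, The stability theorem for smooth pseudoisotopies, $K$-Theory 2 (1988), 1--355.

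\bibitem{KS} R.~Kirby and L.~Siebenmann, {\it Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

\bibitem{Kis} J.~Kister, Microbundles are fibre bundles, Ann. of Math. 80 (1964), 190--199.

\bibitem{Lev} N.~Levitt, {\it Grassmannians and Gauss Maps in Piecewise-Linear Topology}, Lecture Notes in Math. 1366, Springer, 1989.

\bibitem{LX} J.~Lin and Y.~Xie, Configuration space integrals and formal smooth structures, arXiv:2310.14156.

\bibitem{Mil} J.~Milnor, Microbundles. I, Topology 3 (1964), suppl. 1, 53--80.

\bibitem{Mn} N.~Mn\"ev, Combinatorial fiber bundles and fragmentation of a fiberwise PL homeomorphism, J. Math. Sci. 147 (2007), 7155--7217.

\bibitem{Nar} S.~Nariman, arXiv preprint on the Haefliger--Thurston conjecture for PL foliations of codimension $2$ and the simplicity of groups of PL surface homeomorphisms.

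\bibitem{Th} W.~Thurston, Foliations and groups of diffeomorphisms, Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem{Ts} T.~Tsuboi, On the foliated products of class $C^1$, Ann. of Math. 130 (1989), 227--271.

\bibitem{Wa} T.~Watanabe, Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$, arXiv:1812.02448.

\end{thebibliography}
\end{document}
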